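# Freezing of non-classical correlations by collective spontaneous emission at arbitrarily large atomic distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical atoms in the electromagnetic vacuum keep their quantum correlations for a long time only if they are much closer than a wavelength. We prove that this restriction disappears when further identical atoms, prepared in their ground state, are suitably placed around them. No detuning, drive or measurement is used, and the minimal interatomic distance may be as large as desired. For circular or elliptical transition dipoles, $N$ such atoms preserve every state of a distant pair with error $O(N^{-1/3})$, for a time that grows faster than any power of $N$. The concurrence, the trace quantum discord and the local quantum uncertainty are therefore frozen. The order $N^{-1/3}$ is optimal. For linear dipoles we obtain freezing over $N^{1/6-o(1)}$ natural lifetimes.

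## I. Introduction

Entanglement and quantum discord stored in atomic excitations are destroyed by spontaneous emission. Since the work of Dicke [1] and Lehmberg [2], it has been known that atoms sharing the vacuum field can slow this process by interference. Slaoui, Shaukat, Daoud and Ahl Laamara [3] obtained the concurrence, the trace quantum discord and the local quantum uncertainty of two identical atoms for three initial states. They concluded that long-lived correlations require a small interatomic distance.

A similar restriction appears with more atoms. Exponentially small decay rates have been found in rings and modulated chains with spacing below half a wavelength [4,5], and for an impurity in a three-dimensional subwavelength lattice [6]. Individually tuned transition frequencies give a further gain [7]. Guimond *et al.* [8] found a subradiant Bell state of two distant curved arrays. There the spacing within each array is below the wavelength, and each qubit is a collective excitation. Positions have also been optimized numerically under a minimal-distance constraint [9–11]. In particular, Oba [11] optimized the survival of an excitation on one atom, with minimal distances of $0.1$ and $0.2$ wavelengths.

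Less is known at large spacing. In dilute random clouds a small fraction of the excitation survives for a time proportional to the optical depth [12]. Multilayer arrays with spacing above the wavelength can cancel unwanted diffraction orders and act as mirrors for a beam [13,14]. To our knowledge, it has not been shown that widely spaced identical atoms can suppress the emission of a given atom in all directions. Nor do we know of a proof that they can support decay rates smaller than every inverse power of their number.

We prove both statements, and we determine the optimal order of the remaining error. Each of the two atoms is enclosed in a mirror made of curved pieces of a dilute crystal. Several ingredients are borrowed. Atomic Bragg mirrors were proposed for waveguides by Chang *et al.* [15], and spherical Bragg resonators are known in dielectrics [16]. Atoms at the nodes of a standing wave underlie the Borrmann effect [17], and we split the interaction into two ranges in the manner of Ewald [18]. The new step is a construction to all orders in which the positions alone cancel both the radiation and the dipole-dipole couplings.

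Section II recalls the three quantifiers and derives the estimates we need for them. Section III introduces the master equation, states the two main theorems, and applies them to the various initial states. Section IV concludes. The mirror is constructed in Appendix A.

## II. Quantifiers of quantum correlations

The concurrence [19] of a two-qubit state is

$$\mathcal C(\rho)=\max\{0,s_1-s_2-s_3-s_4\},$$

where $s_1\ge\dots\ge s_4$ are the singular values of $\sqrt\rho\sqrt{\tilde\rho}$ and $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. The trace quantum discord [20] is

$$D_T(\rho)=\min_\chi\|\rho-\chi\|_1,$$

where $\chi$ runs over the classical-quantum states. The local quantum uncertainty [21] is

$$\mathcal U(\rho)=1-\max_{|n|=1}W_n,\qquad W_n={\rm Tr}\big[\sqrt\rho\,(n\cdot\vec\sigma\otimes\mathbb I)\sqrt\rho\,(n\cdot\vec\sigma\otimes\mathbb I)\big].$$

All three equal $1$ on Bell states. If $\|\rho-\rho'\|_1\le\Delta$, then

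$$|D_T(\rho)-D_T(\rho')|\le\Delta,\qquad |\mathcal C(\rho)-\mathcal C(\rho')|\le2\sqrt\Delta,\qquad|\mathcal U(\rho)-\mathcal U(\rho')|\le2\sqrt\Delta. \tag{1}$$

The first bound is the triangle inequality. For the other two, the Cauchy–Schwarz inequality shows that $W_n$, and $\sqrt\rho\sqrt{\tilde\rho}$ in trace norm, change by at most $2\|\sqrt\rho-\sqrt{\rho'}\|_2$. Mirsky's inequality transfers this bound to the singular values, and $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$ by the Powers–Størmer inequality [22].

We shall also meet the $X$ states

$$\rho=|\phi\rangle\langle\phi|+q\,|g_1g_2\rangle\langle g_1g_2|,\qquad|\phi\rangle=c_1|e_1g_2\rangle+c_2|g_1e_2\rangle, \tag{2}$$

with $q=1-|c_1|^2-|c_2|^2$. They satisfy

$$\mathcal C=D_T=2|c_1c_2|\le1-q,\qquad1-\mathcal U\ge\tfrac14\sqrt q . \tag{3}$$

The equalities are the known $X$-state formulas [3,20]. The last bound is trivial for $q=1$. For $q<1$, direct calculation gives

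$$W_x=2|c_1|^2\sqrt{\frac q{1-q}},\qquad W_z=q+\frac{(|c_1|^2-|c_2|^2)^2}{1-q}.$$

If $q\le1/2$ and $|c_1|^2\ge(1-q)/4$, then $W_x\ge\sqrt q/4$. Otherwise $W_z\ge1/4$.

## III. Theoretical model and master equation

We consider identical two-level atoms at fixed positions $x_j$, with a common unit transition dipole $\mu\in\mathbb C^3$. Lengths are measured in units of $\lambda_0/2\pi$, and the time $\tau$ in units of the single-atom lifetime. In the rotating frame, the master equation [2,3] reads

$$\frac{d\rho}{d\tau}=-i(\mathcal H\rho-\rho\mathcal H^\dagger)+\sum_{i,j}\Gamma_{ij}S_j^-\rho S_i^+,\qquad\mathcal H=\sum_{i,j}H_{ij}S_i^+S_j^- . \tag{4}$$

Here $H_{ij}=\Omega_{ij}-\frac i2\Gamma_{ij}=H(x_i-x_j)$, with $H(0)=-i/2$. For $r=|x|>0$,

$$H(x)=-\tfrac34PG(x),\qquad G(x)=\frac{e^{ir}}r,\qquad P=1+(\mu\cdot\nabla)(\bar\mu\cdot\nabla).$$

The operator $P$ has real coefficients, and $H$ is a symmetric matrix. With $n=x/r$ and $p(n)=1-|\mu\cdot n|^2$,

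$$H(x)=-\tfrac34e^{ir}\Big[\frac{p(n)}r+(3p(n)-2)\Big(\frac i{r^2}-\frac1{r^3}\Big)\Big].$$

The collective damping $\Gamma_{ij}$ is the average of $\frac32p(n)e^{in\cdot(x_i-x_j)}$ over unit vectors $n$. Hence the matrix $\Gamma$ is positive semidefinite and $|\Gamma_{ij}|\le1$. Together with the last formula, this gives

$$|\Gamma_{ij}|\le3/|x_i-x_j|. \tag{5}$$

We call the dipole *elliptical* if $\mu$ is not a complex multiple of a real vector, or equivalently if $\min p>0$. This includes the circular dipole $\mu=(1,i,0)/\sqrt2$ of a cycling transition, which is the one used in Ref. [8].

Atoms 1 and 2 carry the correlations. The other atoms, which we call *passive*, start in their ground state. Tracing them out defines a channel $\Phi_\tau$ on the pair, whose error in the diamond norm is

$$\Delta(\tau)=\|\Phi_\tau-{\rm id}\|_\diamond .$$

**Theorem 1.** *For every $d>0$ there is a constant $C_d$ with the following property. Fix $\mu$, $M\ge1$ and $\delta>0$, let $N$ be sufficiently large, and let $|x_1-x_2|\ge dN^{1/3}$. Then one can place at most $N$ passive atoms, with all interatomic distances at least $d$, so that:*

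*(a) if the dipole is elliptical,*
$$\Delta(\tau)\le C_dN^{-1/3}\qquad\text{for all }0\le\tau\le N^M;$$

*(b) if the dipole is linear,*
$$\Delta(\tau)\le C_dN^{-1/3}+\tau^2N^{-1/3+\delta}\qquad\text{for all }\tau\ge0 .$$

**Theorem 2.** *Consider any arrangement with at most $N$ passive atoms, all distances at least $d$, and $|x_1-x_2|\ge2\pi$. Allow $\Omega$ to be replaced by any time-dependent Hermitian matrix. If the pair starts in a pure state with one excitation, then its state has the form (2) at all times, and*

$$\max_{0\le\tau\le1}q(\tau)\ge\big(17+4000\,N^{1/3}/d^2\big)^{-1}.$$

*In particular, the error in Theorem 1(a) has the optimal order in $N$.*

### A. A dark mode carried by one atom

Theorem 1 rests on the following statement, which is proved in Appendix A.

**Proposition.** *Fix $d$, $\mu$, $M'\ge1$ and $0<\varepsilon\le1/10$. For all sufficiently large $R$ there is a set $X$ in the shell $R\le r\le3R$, with mutual distances at least $d$, and there are real amplitudes $c_j$ on $X$ with*

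$$\sum_{x_j\in X}c_j^2\le C/R ,$$

*where $C$ depends only on $d$. Adding a central atom with $x_0=0$ and $c_0=1$, the field $f(x)=\sum_jH(x-x_j)c_j$ satisfies:*

1. *$|f(x)|\le R^{-M'}$ at $x=0$ and for all $|x|\ge5R$;*
2. *$|f(x)|\le R^{-M'}$ on $X$, if the dipole is elliptical;*
3. *$|f(x)|=O(R^{-2+4\varepsilon})$ on $X$, for any dipole.*

The values of $f$ at the atoms are the entries of $Hc$. Thus $c$ is almost stationary, almost dark, and almost entirely supported on the central atom. A volume count gives $|X|\le(7R/d)^3$.

The approximate mode also yields a true eigenmode.

**Corollary.** *Fix an elliptical dipole, $d$ and $M$. For all large $N$ there is an arrangement of at most $N$ identical atoms, with distances at least $d$, for which $H$ has an eigenvalue $\lambda$ with decay rate $-2\,{\rm Im}\,\lambda\le N^{-M}$.*

*Proof.* Take $R=dN^{1/3}/10$. Davies and Simon [23] proved that an $m\times m$ contraction $T$ obeys

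$$\|(1-T)^{-1}\|\le\frac{\cot(\pi/4m)}{{\rm dist}(1,{\rm spec}\,T)}.$$

For $T=e^{-iH}$ we have $\|(1-T)c\|\le\|Hc\|\le N^{1/2}R^{-M'}$ and $\|c\|\ge1$. Some eigenvalue $e^{-i\lambda}$ therefore lies within $2N^{3/2}R^{-M'}$ of $1$. It remains to choose $M'$ large. ∎

### B. Arbitrary initial state

We now prove Theorem 1. Put $R=dN^{1/3}/10$, and centre one copy of $X$ at each of the two atoms. There are at most $N$ passive atoms, and each group lies at least $7R$ from the centre of the other.

Let $c^{(1)},c^{(2)}$ be the two amplitude vectors, which have disjoint supports, and let $f^{(k)}=Hc^{(k)}$. Define $B_k=\sum_jc_j^{(k)}S_j^+$ and $F_k=\sum_jf_j^{(k)}S_j^+$. With $|0\rangle$ the ground state of all atoms and $a,b\in\{0,1\}$, set

$$V|ab\rangle=B_1^aB_2^b|0\rangle,\qquad V_0|ab\rangle=(S_1^+)^a(S_2^+)^b|0\rangle .$$

The Proposition gives $\beta:=\|V-V_0\|\le C'R^{-1/2}$, with $C'$ depending only on $d$. Because the supports are disjoint,

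$$\mathcal HB_k|0\rangle=F_k|0\rangle,\qquad\mathcal HB_1B_2|0\rangle=(F_1B_2+F_2B_1)|0\rangle .$$

Consequently $\varphi:=\|\mathcal HV\|$ is $O(R^{3/2-M'})$ in case (a). It is $O(R^{-1/2+4\varepsilon})$ in case (b), for $M'\ge2$. In both cases $\varphi_0:=\|V_0^\dagger\mathcal HV\|=O(R^{-M'})$, since this operator involves only the fields at $x_1$ and $x_2$. Moreover $\|\mathcal H^\dagger V\|=\varphi$, because $H$ is symmetric and the amplitudes are real.

The evolution without jumps, $T_\tau=e^{-i\mathcal H\tau}$, is a contraction. Hence $\|V^\dagger(T_\tau-1)\|\le\tau\varphi$ and

$$\|V_0^\dagger(T_\tau-1)\|\le\tau\varphi+2\beta .$$

The operator $K=V_0^\dagger T_\tau V_0$ satisfies

$$K-1=-V_0^\dagger(T_\tau-1)(V-V_0)-i\int_0^\tau\big[V_0^\dagger\mathcal HV+V_0^\dagger(T_t-1)\mathcal HV\big]dt ,$$

and therefore

$$\|K-1\|\le2(\beta+\tau\varphi)^2+\tau\varphi_0 .$$

Expanding Eq. (4) in jumps and tracing out the passive atoms gives $\Phi_\tau(\rho)=K\rho K^\dagger+\Psi(\rho)$, with $\Psi$ completely positive. Trace preservation implies $\|\Psi\|_\diamond=\|1-K^\dagger K\|\le2\|K-1\|$. It follows that

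$$\Delta(\tau)\le4\|K-1\|\le8(\beta+\tau\varphi)^2+4\tau\varphi_0 .$$

Taking $M'$ large proves (a). Taking $\varepsilon$ small and using $\tau\le1+\tau^2$ proves (b). ∎

One arrangement serves all initial states. These include the state with zero or double excitation, the single-atom excitation and the symmetric state studied in Ref. [3]. In case (a), Eq. (1) shows that up to the time $N^M$ the discord changes by $O(N^{-1/3})$. The concurrence and the local quantum uncertainty change by $O(N^{-1/6})$.

### C. Single excitation and the maximally entangled symmetric state

We next prove Theorem 2. With one excitation, the amplitudes obey $\dot c=-iHc$, and the reduced state is (2). Let $q_*=\max_{[0,1]}q$. The passive atoms carry a weight at most $q_*$, and

$$\int_0^1c^\dagger\Gamma c\,d\tau=1-\|c(1)\|^2\le q_* .$$

At some time in $[0,1]$ we therefore have $c^\dagger\Gamma c\le q_*$. We may assume that $|c_1|\ge|c_2|$ at that time, so that $|c_1|^2\ge(1-q_*)/2$.

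By a volume count, the $j$th nearest passive atom is at least $dj^{1/3}/3$ from atom 1. Equation (5) then gives $|\Gamma_{12}|\le1/2$ and

$$\sum_{j\ \rm passive}\Gamma_{1j}^2\le Z:=243\,N^{1/3}/d^2 .$$

Since $\Gamma\ge0$ and $\Gamma_{11}=1$, we have $|(\Gamma c)_1|^2\le c^\dagger\Gamma c$. Thus

$$\sqrt{q_*}\ge|(\Gamma c)_1|\ge\tfrac12|c_1|-\sqrt{Zq_*} .$$

This yields $8q_*(1+\sqrt Z)^2\ge1-q_*$, and so $q_*\ge(17+16Z)^{-1}$. Finally $\Delta(\tau)\ge q(\tau)$, which gives the last assertion. ∎

For the initial state $|+\rangle=(|e_1g_2\rangle+|g_1e_2\rangle)/\sqrt2$, the two theorems match for all three quantifiers. Take an elliptical dipole, fix $d$ and $M$, and let $|x_1-x_2|\ge dN^{1/3}$. Minimize the largest deficit on $0\le\tau\le N^M$ over all arrangements. Then Eqs. (1) and (3) give

$$1-\mathcal C\asymp N^{-1/3},\qquad1-D_T\asymp N^{-1/3},\qquad1-\mathcal U\asymp N^{-1/6}. \tag{6}$$

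Here $\asymp$ means equality up to factors depending only on $d$. Detunings or any other excitation-conserving control of the couplings cannot improve these orders.

### D. The case of two very distant atoms

Let $r_{12}=|x_1-x_2|\to\infty$. Without passive atoms, the collective decay rates $1\pm\Gamma_{12}$ tend to $1$, and the correlations decay on the natural time scale [3]. With an elliptical dipole, we may instead apply Theorem 1(a) with $N=\lfloor(r_{12}/d)^3\rfloor$. Every state is then preserved with error $O(1/r_{12})$, for a time exceeding any fixed power of $r_{12}$. A larger separation leaves room for larger mirrors and thus improves the protection.

## IV. Conclusion

Long-lived non-classical correlations under collective spontaneous emission do not require any two atoms to be close. For elliptical dipoles, passive identical atoms at any prescribed minimal distance freeze every state of a distant pair for superpolynomial times. The optimal deficits for the symmetric Bell state are given by Eq. (6).

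These are asymptotic statements about the Markovian equation (4) with exactly fixed positions. We have not estimated the threshold on $N$, which depends on $d$, $\mu$, $M$ and $\delta$, and we have not treated motion or retardation. We do not claim that the duration is optimal. For linear dipoles it is only polynomial, because our correction of the positions divides by $p(n)$, which vanishes on the dipole axis. Whether superpolynomial times are possible in that case remains open.

## Appendix A: Construction of the mirror

The idea is to create a standing wave that equals $\cos r/r$ near the centre and is attenuated across the mirror. The passive atoms sit at the nodes of the field, so they can keep any constant amplitudes. These amplitudes are chosen to produce the attenuation.

Throughout, $R$ is large and

$$\Lambda=R^\varepsilon,\qquad h=\Lambda/R,\qquad\nu=\Lambda^4h\le R^{-1/2}.$$

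Let $\mathcal D=\{R/2<r<5R\}$. A smooth function on $\mathcal D$, or on a stated part of it, belongs to $\mathsf S[t]$ if its derivatives of each order $j\ge0$ are bounded by $C_j\,t\,h^j$, with $C_j$ independent of $R$. We use three elementary rules:

- Under products, the parameters $t$ multiply.
- A derivative multiplies $t$ by $h$.
- Radial integration of a function that vanishes for $r\le R$ multiplies $t$ by $R=\Lambda/h$.

We write $O(R^{-\infty})$ for a quantity smaller than every power of $1/R$.

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split the Green function as

$$G=G_s+G_l,\qquad G_s=\chi(r/\Lambda)\frac{\cos r}r .$$

The long-range part $G_l$ is smooth and equals $i\sin r/r$ near the origin. Therefore

$$-\tfrac34PG_l(0)=-\tfrac i2=H(0). \tag{A1}$$

### 1. Crystal patches

Fix an even integer $\ell\ge d$. For an orthonormal frame $e_1,e_2,e_3$, a vector $v$ and $m\in\mathbb Z^3$, put

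$$k_m(v)=\frac2\ell\,(\pi m_1e_1+\pi m_2e_2+m_3v).$$

Since $\pi^2$ is irrational, $|k_m(e_3)|=1$ only for $m=\pm m_*$, where $m_*=(0,0,\ell/2)$. Also $|k_m(e_3)|\ge2|m|/\ell$. Hence there is $b\in(0,1/10]$, depending only on $\ell$, such that

$$\big||k_m(v)|-1\big|\ge b(1+|m|)\qquad\text{for }m\ne\pm m_*,\ |v-e_3|\le b . \tag{A2}$$

Choose a smooth nonnegative partition of unity $\chi_1,\dots,\chi_{n_0}$ on the unit sphere. Choose also frames $(e_i^a)$ such that $\chi_a$ is supported in $|n-e_3^a|\le b/4$.

Let $J=\lceil\ln^2R\rceil$. For $s=1,\dots,J$ and $a=1,\dots,n_0$, lay intervals $[r_{sa},r_{sa}+l_s]$ of length $l_s=R/(n_0s^2)$ end to end, in lexicographic order and starting at $R$. They fit inside $[R,3R]$. Let $\eta$ be a smooth nondecreasing step that rises from $0$ to $1$ on $[1/3,2/3]$, and define

$$\alpha(x)=\sum_{s,a}\chi_a(n)\,\eta\Big(\frac{r-r_{sa}}{l_s}\Big),\qquad\kappa=\partial_r\alpha=\sum_{s,a}\kappa_{sa}.$$

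We call the support of $\kappa_{sa}$ a *patch*. Different patches are separated by radial gaps much larger than $\Lambda$.

We have $\alpha=0$ for $r\le R$, $\alpha=J$ for $r\ge3R$, and $\nabla\alpha\in\mathsf S[h]$. On a patch with index $s$, $\alpha\ge s-1$ and $0\le\kappa\le Cs^2/R$. Thus

$$\kappa e^{-\alpha}\le C/R , \tag{A3}$$

with $C$ depending only on $d$.

### 2. Standing wave, positions and amplitudes

The unknowns are a complex function $w$ and a real function $\psi$. We call the pair *admissible* if $w\in\mathsf S[\nu]$, $w=0$ for $r\le R$, and $\psi\in\mathsf S[\nu/\Lambda]$. Put

$$z=w-\alpha,\qquad\zeta=z+ir-\ln r,\qquad u={\rm Re}\,e^\zeta,$$

$$A=|e^\zeta|,\qquad\theta={\rm Im}\,\zeta+\psi,\qquad\sigma=-\frac{\kappa A}{2\pi}.$$

Then $u=\cos r/r$ for $r\le R$, and we extend $u$ inwards by this formula. Moreover,

$$\nabla\ln A\in\mathsf S[h],\qquad\nabla\theta-n\in\mathsf S[\nu h],\qquad\partial_i\partial_j\theta\in\mathsf S[1/R]. \tag{A4}$$

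On the cone $\{x\in\mathcal D:|n-e_3^a|<b/2\}$ define

$$Y(x)=\frac1\ell\Big(e_1^a\cdot x,\ e_2^a\cdot x,\ \frac{\theta-\pi/2}\pi\Big).$$

Write $\partial_3=e_3^a\cdot\nabla$. On this cone $|\nabla\theta-e_3^a|\le b$, so $\partial_3\theta\ge9/10$. Each line parallel to $e_3^a$ meets the cone in an interval. Hence $Y$ is a diffeomorphism onto its image, with $\det Y'=\partial_3\theta/(\pi\ell^3)$.

The atoms of patch $(s,a)$ are the points at which $Y\in\mathbb Z^3$ and $\kappa_{sa}>0$. Their amplitudes are the values of

$$c_{sa}(x)=-\frac{\ell^3\kappa_{sa}A}{4\,\partial_3\theta}, \tag{A5}$$

so that $c_{sa}\det Y'=\sigma/2$ on the patch. Let $X$ be the set of all these atoms.

Distinct atoms are at least $\ell\ge d$ apart, and $e^{i\theta}=i$ at each of them. For large $R$ we have $A\le2e^{-\alpha}/R$, so Eq. (A3) gives $|c_j|\le C/R^2$. Since $|X|\le(7R/d)^3$, we obtain $\sum c_j^2\le C/R$, with a constant depending only on $d$.

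### 3. The two equations

The first equation states that $u$ is the field of the source $\sigma\sin\theta$. Let

$$Q(z)=\nabla^2z-\frac2r\partial_rz+\nabla z\cdot\nabla z,\qquad F(w,\psi)=\int_R^r\Big[\kappa(1-e^{i\psi})+\frac i2Q(z)\Big]dr' ,$$

where the integral is taken along the ray through $x$. Since $(\nabla^2+1)e^\zeta=(2i\partial_rz+Q(z))e^\zeta$, we have on $\mathcal D$

$$(\nabla^2+1)u=-4\pi\sigma\sin\theta+{\rm Re}\big[2ie^\zeta\,\partial_r(w-F)\big]. \tag{A6}$$

We therefore want $w=F(w,\psi)$.

The second equation states that the field vanishes at the atoms. We have $Pe^\zeta=Be^\zeta$, where

$$B=1+(\mu\cdot\nabla)(\bar\mu\cdot\nabla)\zeta+(\mu\cdot\nabla\zeta)(\bar\mu\cdot\nabla\zeta),\qquad B-p(n)\in\mathsf S[h].$$

At an atom, $Pu=A\,{\rm Re}(ie^{-i\psi}B)$.

To this we must add the local field of the neighbours. For $x$ within $3\Lambda$ of patch $(s,a)$ and $0<|m|\le2\Lambda$, define $\xi_m(x)$ by $Y(x+\xi_m)=Y(x)+m$. These vectors exist and satisfy $\ell\le|\xi_m|\le C\Lambda$. At an atom they include all displacements to other atoms within $2\Lambda$. Set

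$$L(x)=\frac1{A(x)}\Big\{\sum_mPG_s(\xi_m)\,c_{sa}(x+\xi_m)-{\rm Re}\int G_s(\xi)\,e^{-i\theta(x)}\big[P(\sigma e^{i\theta})\big](x+\xi)\,d\xi\Big\}.$$

This vanishes farther than $2\Lambda$ from the patch, so it extends by zero to a smooth function on $\mathcal D$. Define

$$\mathcal E(w,\psi)={\rm Re}(ie^{-i\psi}B)+L .$$

Since $e^{-i\theta}=-i$ at every $x_i\in X$,

$$A\mathcal E(x_i)=Pu(x_i)+\sum_{j\ne i}c_jPG_s(x_i-x_j)-\big[G_s*P(\sigma\sin\theta)\big](x_i). \tag{A7}$$

We want $\mathcal E=0$.

**Lemma 1.** *For an admissible pair, $F\in\mathsf S[\nu]$ and $\mathcal E-p\psi\in\mathsf S[\nu/\Lambda]$. If two admissible pairs differ by $\delta w\in\mathsf S[t_1]$ and $\delta\psi\in\mathsf S[t_2]$, then*

$$\delta F\in\mathsf S[\Lambda ht_1+\Lambda t_2],\qquad\delta(\mathcal E-p\psi)\in\mathsf S[(t_1+t_2)\nu/\Lambda].$$

*Proof.* We have $\kappa(1-e^{i\psi})\in\mathsf S[h\nu/\Lambda]$ and $Q\in\mathsf S[h^2]$. Their variations lie in $\mathsf S[ht_2]$ and $\mathsf S[h^2t_1]$, respectively. Radial integration gives both claims on $F$.

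Next,

$${\rm Re}(ie^{-i\psi}B)-p\psi=p(\sin\psi-\psi)+{\rm Re}\big[ie^{-i\psi}(B-p)\big].$$

This expression obeys the stated bounds, because $B-p\in\mathsf S[h]$, $\delta B\in\mathsf S[ht_1]$ and $h\le\nu/\Lambda$.

It remains to treat $L$. For constant $\xi$ with $|\xi|\le C\Lambda$, Eq. (A4) gives

$$\nabla_x\big[\theta(x+\xi)-\theta(x)\big]\in\mathsf S[h],\qquad\ln A(x+\xi)-\ln A(x)\in\mathsf S[\Lambda h]. \tag{A8}$$

The first two components of $\xi_m$ are the constants $\ell m_1$ and $\ell m_2$. The third solves

$$\theta(x+\xi_m)-\theta(x)=\pi\ell m_3 .$$

Regard the left side as a function of $hx$ and of that third component. By (A4) and (A8), all its derivatives of positive order are bounded. Its derivative in the third component is at least $9/10$. Implicit differentiation gives $\nabla\xi_m\in\mathsf S[h]$, uniformly in $m$.

Composition with $x\mapsto x+\xi_m(x)$ thus preserves each class $\mathsf S[t]$, and the second bound in (A8) also holds for $\xi=\xi_m(x)$. All derivatives of $PG_s$ are bounded on $|\xi|\ge\ell$, so $PG_s(\xi_m)\in\mathsf S[1]$. By (A5), each of the $O(\Lambda^3)$ terms of the sum in $L$, divided by $A(x)$, lies in $\mathsf S[h]$.

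In the integral, the factor multiplying $G_s(\xi)$, divided by $A(x)$, is

$$\Big[\frac{e^{-i\theta}P(\sigma e^{i\theta})}A\Big](x+\xi)\;\frac{A(x+\xi)}{A(x)}\;e^{i\theta(x+\xi)-i\theta(x)} .$$

It lies in $\mathsf S[h]$ by (A4) and (A8). Since $\int|G_s|=O(\Lambda^2)$, we conclude that $L\in\mathsf S[\Lambda^3h]=\mathsf S[\nu/\Lambda]$.

For the variation, join the two pairs by a straight segment, and denote the derivative along it by a dot. With $t=t_1+t_2$, both $\dot\theta$ and $\dot A/A$ lie in $\mathsf S[t]$, and

$$\dot\xi_m=-e_3^a\,\frac{\dot\theta(x+\xi_m)-\dot\theta(x)}{\partial_3\theta(x+\xi_m)}\in\mathsf S[t].$$

Differentiating any of the factors above therefore multiplies its class parameter by $t$. Hence $\dot L\in\mathsf S[t\nu/\Lambda]$, and integration along the segment completes the proof. ∎

For an elliptical dipole, $1/p\in\mathsf S[1]$. Start from $w_0=\psi_0=0$ and iterate

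$$\psi_{k+1}=\psi_k-\mathcal E(w_k,\psi_k)/p,\qquad w_{k+1}=F(w_k,\psi_{k+1}).$$

By Lemma 1 and induction, all these pairs are admissible, and

$$\psi_{k+1}-\psi_k\in\mathsf S[\nu^{k+1}/\Lambda],\qquad w_{k+1}-w_k\in\mathsf S[\nu^{k+1}].$$

We stop after a fixed number $k$ of steps, so no convergence is needed. The pair $(w,\psi)=(w_k,\psi_k)$ satisfies

$$w-F\in\mathsf S[\nu^k],\qquad\mathcal E\in\mathsf S[\nu^k]. \tag{A9}$$

For an arbitrary dipole, keep $\psi=0$ and iterate only $w_{k+1}=F(w_k,0)$. The first relation in (A9) still holds, and the second is replaced by

$$\mathcal E\in\mathsf S[R^{-1+4\varepsilon}]. \tag{A10}$$

### 4. Only the Bragg orders radiate

**Lemma 2.** *Uniformly in $x\in\mathbb R^3$,*

$$\sum_{x_j\in X}c_jPG_l(x-x_j)=\big[PG_l*(\sigma\sin\theta)\big](x)+O(R^{-\infty}).$$

*Proof.* Poisson summation in the coordinates $Y$, together with (A5), writes the contribution of one patch as

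$$\sum_{m\in\mathbb Z^3}\frac12\int_{\rm patch}\sigma(y)\,PG_l(x-y)\,e^{2\pi im\cdot Y(y)}\,dy .$$

The terms $m=\pm m_*$ combine into the stated convolution, because $\cos(\theta-\pi/2)=\sin\theta$.

For the other terms, write

$$PG_l=iP\Big(\frac{\sin r}r\Big)+e^{ir}g_++e^{-ir}g_- .$$

The first part is an average of plane waves with unit wave vectors. The functions $g_\pm$ vanish for $r<\Lambda$, and their derivatives of order $j$ are $O(\Lambda^{-j})$.

Each resulting integral has a phase $2\pi m\cdot Y+\vartheta$ with $|\nabla\vartheta|=1$. Since $\nabla(2\pi m\cdot Y)=k_m(\nabla\theta)$, Eq. (A2) bounds the gradient of this phase below by $b(1+|m|)$. The derivatives of the phase of order $j\ge1$ are $O((1+|m|)\Lambda^{1-j})$. The amplitude is smooth and compactly supported, and its derivatives of order $j$ are $O(\Lambda^{-j})$.

Integrating by parts $j$ times gives the bound $O(R^3[\Lambda(1+|m|)]^{-j})$. Since $j$ is arbitrary, the sum over $m\ne\pm m_*$ and over the $n_0J$ patches is $O(R^{-\infty})$. ∎

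### 5. Proof of the Proposition

For $r\ge3R$, the function $u$ and its derivatives are $O(e^{-J})=O(R^{-\infty})$. Let $U$ be $u$ multiplied by a smooth cutoff that equals $1$ for $r\le4R$ and $0$ for $r\ge9R/2$. By (A6) and (A9),

$$(\nabla^2+1)U=-4\pi(\delta_0+\sigma\sin\theta)+e .$$

Here $\delta_0$ is the unit point source at the origin. The error $e$ is supported in $\mathcal D$ and is $O(\nu^k)$, together with its first two derivatives.

Since $U$ has compact support and $(\nabla^2+1)G=-4\pi\delta_0$, convolution with $G$ gives

$$G*(\delta_0+\sigma\sin\theta)=U+\frac1{4\pi}G*e .$$

Moreover $P(G*e)=O(R^2\nu^k)$ uniformly in space. Now use (A1), Lemma 2 and $G_l=G-G_s$. They give

$$-\tfrac43f(x)=P(U-G_s)(x)+\sum_{j:\,x_j\ne x}c_jPG_s(x-x_j)-\big[G_s*P(\sigma\sin\theta)\big](x)+O(R^2\nu^k),$$

where the sum includes the central atom unless $x=0$.

At $x=0$ the first three terms vanish, because $U=G_s$ near the origin and no patch lies within $2\Lambda$. They also vanish for $|x|\ge5R$. At a point of $X$ their sum equals $A\mathcal E$, by (A7), and $A\le2/R$.

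Choose $k$ so large that $R^2\nu^k\le R^{-M'-2}$. This proves statement 1. Statement 2 follows from (A9), and statement 3 from (A10). ∎
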